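\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\mathfrak{P}}
\newcommand{\q}{\mathfrak{Q}}
\newcommand{\V}{\mathscr{V}}

\title[Prime ideals in products of Pr\"ufer domains]{A short proof of the description of prime ideals in products of Pr\"ufer domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finocchiaro, Frisch and Windisch described all prime ideals of a product
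$\prod D_\lambda$ of Pr\"ufer domains in terms of ultrafilters and
valuations. We derive their theorem from a single application of the finite
intersection property, which is valid in every product of commutative rings.
The proof needs no model theory, no ultraproducts of rings and no previous
knowledge of the maximal or minimal prime ideals. We also remove a boundedness
hypothesis from their theorem on prime ideals of infinite height.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

This note is about the prime spectrum of a product of Pr\"ufer domains, that
is, of domains whose localizations at maximal ideals are valuation domains.
Finocchiaro, Frisch and Windisch determined this spectrum
in~\cite[Theorem~3.6]{FFW}. Our purpose is to give a short and elementary
proof of their result.

In a finite product of rings, every prime ideal comes from one of the factors.
In an infinite product, there are many others, and they occur in arithmetic:
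the theorem of~\cite{FFW} has been used, for example, to list the prime ideals
of the ad\`ele ring of a number field~\cite{Serrano}. Nevertheless, any finite
amount of information about a prime ideal is reflected at a single maximal
ideal of a single factor. We will see that the theorem follows at once from a
suitable form of this observation.

We fix some notation. Rings are commutative with identity, and
$\N=\{1,2,\ldots\}$. Throughout, $R=\prod_{\lambda\in\Lambda}D_\lambda$ is a
product of rings, and $a_\lambda$ is the coordinate of $a\in R$ at $\lambda$.
\medskip

\noindent
\textbf{The set $X$.} Let $X$ be the disjoint union of the sets
$\max(D_\lambda)$ of maximal ideals of the factors. If $M\in X$ belongs to
$\max(D_\lambda)$, we say that $M$ \emph{lies over} $\lambda$. We then write
$D_M$ for the localization $(D_\lambda)_M$ and, for $a\in R$, we write $a_M$
for the image of $a_\lambda$ in $D_M$. Let $\V(a)$ be the set of those
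$M\in X$ for which $a_M$ is a non-unit.
\medskip

\noindent
\textbf{Ultrafilters.} Every family of subsets of $X$ with the finite
intersection property is contained in an ultrafilter $\U$ on $X$. A statement
holds for \emph{almost all} $M$ if it holds on a member of $\U$. Following~\cite{FFW},
we put
\[
(\U)=\{a\in R\mid \V(a)\in\U\}.
\]
This is a prime ideal, because $\V(0)=X$, $\V(1)=\emptyset$,
$\V(a)\cap\V(b)\subseteq\V(a+b)$ and $\V(ab)=\V(a)\cup\V(b)$. Ultrafilters on
$X$ are the same thing as ultrafilters in the Boolean algebra
$\prod\mathcal{P}(\max(D_\lambda))$ used in~\cite{FFW}.
\medskip

Levy, Loustaunau and Shapiro~\cite{LLS} described the spectrum of a product of
copies of $\Z$ by means of ultrafilters. Olberding and Shapiro~\cite{OS}
studied prime ideals in ultraproducts, and D'Aquino, Macintyre and
Otero~\cite{DMO} used ultraproducts to treat products of valuation domains.
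Further references can be found in~\cite{FFW}.

The proof in~\cite{FFW} for arbitrary Pr\"ufer domains also goes through an
ultraproduct. It determines the form of the maximal and of the minimal prime
ideals of $R$, and places a given prime between one of each. The quotient by
the minimal prime is an ultraproduct of the $D_\lambda$, which is Pr\"ufer by
the theorem of \L o\'s, since the Pr\"ufer property is first-order. The
valuation of a localization of this ultraproduct is then computed, and the
prime ideals are transported back to $R$.

We omit all of these steps by choosing the ultrafilter differently. We require
it to record, for all $a$ in the prime ideal and all $b$ outside, that $a$
does not divide $b$ locally. In Section~2, we show that this is possible in
any product of rings. In the Pr\"ufer case, the requirement says that $a$ has
larger value than $b$, and the theorem can be read off; this is done in
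Section~3. The complete proof consists of Proposition~\ref{prop:key} and the
first subsection of Section~3. The other two subsections contain complements
that the proof does not use.

The ingredients are familiar. The finite intersection property of the sets
$\V(a)$ is the usual tool for finding maximal ideals in products and in rings
of functions, see~\cite[Proposition~2.2]{FFW} and~\cite{Frisch,Liu}. Testing
finitely many elements inside a prime ideal against one element outside is the
standard compactness argument for the constructible topology; for that
topology and for ultrafilter limits of valuation domains, see~\cite{FFL}. The
valuation $v$ and the ideals $(\U)^g$ below are those of~\cite{FFW}. Our
contribution is to apply the compactness argument to local divisibility, and
so to reach every prime ideal directly.

\section{Prime ideals and maximal ideals in arbitrary products}

\subsection*{An ultrafilter for every prime ideal}

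In this section, the $D_\lambda$ are arbitrary commutative rings. For
$a,b\in R$, let
\[
E(a,b)=\{M\in X\mid a_M \text{ does not divide } b_M \text{ in } D_M\}.
\]

\begin{proposition}\label{prop:key}
For every prime ideal $\p$ of $R$, there is an ultrafilter $\U$ on $X$ that
contains $E(a,b)$ for all $a\in\p$ and $b\in R\setminus\p$.
\end{proposition}

\begin{proof}
We check the finite intersection property. Let $a^{(1)},\ldots,a^{(n)}\in\p$
and $b^{(1)},\ldots,b^{(n)}\in R\setminus\p$. The product
$b=b^{(1)}\cdots b^{(n)}$ is not in $\p$, so it is not an $R$-linear
combination of the $a^{(i)}$. The coefficients of such a combination can be
chosen separately in each coordinate. Hence, for some $\lambda$, the ideal
$I=(a^{(1)}_\lambda,\ldots,a^{(n)}_\lambda)$ of $D_\lambda$ does not contain
$b_\lambda$. Let $M$ be a maximal ideal of $D_\lambda$ containing the proper
ideal $(I:b_\lambda)$. Then $b_M\notin ID_M$. So $a^{(i)}_M$ divides neither
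$b_M$ nor its factor $b^{(i)}_M$, and $M\in E(a^{(i)},b^{(i)})$ for every $i$.
\end{proof}

\subsection*{Maximal ideals}

Since $E(a,1)=\V(a)$, the ultrafilter of Proposition~\ref{prop:key} satisfies
$\p\subseteq(\U)$. This recovers~\cite[Corollary~2.3]{FFW}.

\begin{corollary}
If $\mathfrak{M}$ is a maximal ideal of $R$, then $\mathfrak{M}=(\U)$ for some
ultrafilter $\U$ on $X$.
\end{corollary}

\section{Prime ideals in products of Pr\"ufer domains}

In this section, all the $D_\lambda$ are Pr\"ufer domains.

\subsection*{Valuations and prime ideals}

For $M\in X$, let $v_M\colon D_M\to\Gamma_M\cup\{\infty\}$ be the valuation of
$D_M$. Given an ultrafilter $\U$ on $X$, let $\Gamma_\U$ be the ultraproduct
of the value groups $\Gamma_M$. Thus $\Gamma_\U\cup\{\infty\}$ consists of the
families $(g_M)_{M\in X}$ with $g_M\in\Gamma_M\cup\{\infty\}$, two families
being identified if they agree for almost all $M$. Addition is componentwise,
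and $g\le h$ means that $g_M\le h_M$ for almost all $M$. This order is total
because $\U$ is an ultrafilter.

For $x\in R$, let $v(x)$ be the class of $(v_M(x_M))_{M\in X}$. From the
$v_M$, the map $v$ inherits the rules
\begin{gather*}
v(x)\ge 0,\qquad v(1)=0,\qquad v(0)=\infty,\\
v(xy)=v(x)+v(y),\qquad v(x+y)\ge\min\{v(x),v(y)\}.
\end{gather*}
In the valuation domain $D_M$, the element $a_M$ fails to divide $b_M$ exactly
when $v_M(a_M)>v_M(b_M)$. Therefore
\begin{equation}\label{eq:E}
E(a,b)\in\U\iff v(a)>v(b).
\end{equation}
Finally, let $S_\U=\{g\in\Gamma_\U\cup\{\infty\}\mid g>0\}$ and, for
$g\in S_\U$, let
\[
(\U)^g=\{x\in R\mid v(x^n)\ge g\text{ for some }n\in\N\}.
\]
In~\cite{FFW}, the value $v(x)$ is written $v(x^*)$ and is given by the same
formula, so these are the sets $(\U)^g$ defined there.

\begin{theorem}[{\cite[Theorem~3.6]{FFW}}]\label{thm:main}
Let $R=\prod_{\lambda\in\Lambda}D_\lambda$ be a product of Pr\"ufer domains. A
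subset of $R$ is a prime ideal if and only if it equals
$\bigcup_{g\in G}(\U)^g$ for an ultrafilter $\U$ on $X$ and a non-empty set
$G\subseteq S_\U$. In particular, each $(\U)^g$ is a prime ideal.
\end{theorem}

\begin{proof}
Let $\p$ be a prime ideal, and take $\U$ from Proposition~\ref{prop:key}.
By~\eqref{eq:E}, we have $v(a)>v(b)$ whenever $a\in\p$ and $b\notin\p$. Let
$a\in\p$. The choice $b=1$ gives $v(a)\in S_\U$. The choice $b=x^n$ shows that
no $x\notin\p$ belongs to $(\U)^{v(a)}$. Thus $a\in(\U)^{v(a)}\subseteq\p$,
and so
\begin{equation}\label{eq:union}
\p=\bigcup_{a\in\p}(\U)^{v(a)}.
\end{equation}

Conversely, let $\q=\bigcup_{g\in G}(\U)^g$. Then $0\in\q$ and $1\notin\q$. By
the definition of $(\U)^g$, if $z\in\q$ and $v(z)\le 2v(w)$, then $w\in\q$.
Now let $x,y\in R$, named so that $v(x)\le v(y)$. If $x\in\q$, then $x+y$ and
all multiples of $x$ are in $\q$, as their values are at least $v(x)$. If
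$xy\in\q$, then $y\in\q$, as $v(xy)\le 2v(y)$. Hence $\q$ is a prime ideal.
\end{proof}

\begin{remark}
The only property of the full product that we used is that membership in a
finitely generated ideal can be tested coordinatewise. For a subring
$T\subseteq R$, this is known as the strong Skolem property (cf.~\cite{Liu}).
The same proof shows that the prime ideals of such a subring are exactly the
sets $T\cap\bigcup_{g\in G}(\U)^g$.
\end{remark}

\subsection*{Which ultrafilters can be used?}

The argument of~\cite{FFW} gives~\eqref{eq:union} for every $\U$ with
$\p\subseteq(\U)$, and not just for some $\U$. This refinement also has a
direct proof. We use the fact that non-zero finitely generated ideals of a
Pr\"ufer domain are invertible~\cite[Theorem~22.1]{Gilmer}.

\begin{proposition}\label{prop:any}
Let $\p$ be a prime ideal of $R$ and $\U$ any ultrafilter on $X$ with
$\p\subseteq(\U)$. Then $v(a)>v(b)$ for all $a\in\p$ and $b\in R\setminus\p$.
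Consequently, \eqref{eq:union} holds for $\U$.
\end{proposition}

\begin{proof}
Given $a$ and $b$, we define $s,t\in R$. If $a_\lambda=b_\lambda=0$, put
$s_\lambda=t_\lambda=1$. Otherwise, choose $\alpha,\beta$ in the inverse of
the ideal $(a_\lambda,b_\lambda)$ with $\alpha a_\lambda+\beta b_\lambda=1$,
and put $s_\lambda=\alpha a_\lambda$ and $t_\lambda=\beta a_\lambda$. Since
$\alpha b_\lambda$ and $\beta b_\lambda$ are in $D_\lambda$, both $sb$ and
$tb$ lie in $aR\subseteq\p$. Hence $s,t\in\p\subseteq(\U)$, and
$\V(s)\cap\V(t)\in\U$.

Let $M\in\V(s)\cap\V(t)$. Then $M$ lies over an index $\lambda$ of the second
kind. An equation $b_M=ca_M$ with $c\in D_M$ would give $1=s_M+ct_M\in MD_M$,
which is absurd. So $M\in E(a,b)$. It follows that $E(a,b)\in\U$, that is,
$v(a)>v(b)$. The first paragraph of the proof of Theorem~\ref{thm:main} now
yields~\eqref{eq:union}.
\end{proof}

Note that $(\U)=\{x\in R\mid v(x)>0\}$ contains every $(\U)^g$, and that the
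$(\U)^g$ form a chain. Proposition~\ref{prop:any} therefore implies the
following statement, which includes~\cite[Proposition~3.5]{FFW}.

\begin{corollary}
The prime ideals contained in $(\U)$ form a chain. For $x\in(\U)$, the
smallest of them that contains $x$ is $(\U)^{v(x)}$.
\end{corollary}

The unions in Theorem~\ref{thm:main} are needed even when there is only one
factor.

\begin{example}
Let $\Gamma$ be the free abelian group on $e_1,e_2,\ldots,e_\omega$, in which
an element is positive if its non-zero coefficient of least index is positive.
Let $R$ be a valuation domain with value group $\Gamma$, and $\U$ the only
ultrafilter on the one-point set $X$. The ideals $(\U)^g$ are
\[
(0)=(\U)^\infty\subsetneq(\U)^{e_1}\subsetneq(\U)^{e_2}\subsetneq\cdots
\subsetneq(\U)^{e_\omega}.
\]
The prime ideal $\bigcup_{i\in\N}(\U)^{e_i}$ is not among them, since it has
no element of value $e_\omega$. Here the archimedean classes of $S_\U$ already
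form a complete chain. So the unions cannot be replaced by points of the
Dedekind--MacNeille completion of that chain, as proposed
in~\cite[Corollary~3.10]{FFW}. This does not affect~\cite[Theorem~3.6]{FFW}.
\end{example}

\subsection*{Heights of prime ideals}

For an ultrafilter $\F$ on $\Lambda$, let $(0)_\F$ be the ideal of all
$x\in R$ with $\{\lambda\mid x_\lambda=0\}\in\F$. One calls $\F$
\emph{countably incomplete} if $\Lambda$ is a disjoint union of sets
$\Lambda_k\notin\F$, $k\in\N$. The next result is~\cite[Theorem~3.13]{FFW}
without the assumption that $\p\subseteq(\U)$ for an ultrafilter $\U$ having a
member that meets the sets $\max(D_\lambda)$ in finite sets of bounded size.

\begin{theorem}
Let $R$ be a product of Pr\"ufer domains, $\F$ a countably incomplete
ultrafilter on $\Lambda$, and $\p$ a prime ideal with $(0)_\F\subsetneq\p$.
Then there is a prime ideal $\q$ with $(0)_\F\subsetneq\q\subsetneq\p$. Hence
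$\p$ has infinite height.
\end{theorem}

\begin{proof}
Take $\U$ from Proposition~\ref{prop:key}. For $F\in\F$, the element that is
$0$ on $F$ and $1$ elsewhere belongs to $\p\subseteq(\U)$, so almost all $M$
lie over $F$. As $\F$ is an ultrafilter, it follows that $v(x)=\infty$ if and
only if $x\in(0)_\F$.

Choose $a\in\p\setminus(0)_\F$, so that $0<v(a)<\infty$. Define $y\in R$ by
$y_\lambda=a_\lambda^k$ for $\lambda\in\Lambda_k$. Then $y\in aR\subseteq\p$,
and $y\notin(0)_\F$ because $y$ and $a$ vanish at the same coordinates. For
each $n\in\N$, the set $\bigcup_{k>n}\Lambda_k$ is in $\F$, whence
$v(y)\ge(n+1)v(a)>v(a^n)$. So the prime ideal $\q=(\U)^{v(y)}$ does not
contain $a$. It contains $(0)_\F$ and $y$, and it is contained in $\p$
by~\eqref{eq:union}. Repeating the argument with $\q$ in place of $\p$ gives
an infinite descending chain of prime ideals.
\end{proof}

\begin{thebibliography}{9}

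\bibitem{DMO}
P.~D'Aquino, A.~J. Macintyre and M.~Otero, \emph{Some model-theoretic
perspectives on the structure sheaves of $\widehat{\Z}$ and the ring of finite
ad\`eles over $\mathbb{Q}$}, arXiv:2002.06660.

\bibitem{FFL}
C.~A. Finocchiaro, M.~Fontana and K.~A. Loper, \emph{The constructible
topology on spaces of valuation domains}, arXiv:1206.3521.

\bibitem{FFW}
C.~A. Finocchiaro, S.~Frisch and D.~Windisch, \emph{Prime ideals in infinite
products of commutative rings}, arXiv:2009.03069. Statement numbers refer to
the revised arXiv version.

\bibitem{Frisch}
S.~Frisch, \emph{On the spectrum of rings of functions}, arXiv:1604.04866.

\bibitem{Gilmer}
R.~Gilmer, \emph{Multiplicative ideal theory}, Marcel Dekker, New York, 1972.

\bibitem{LLS}
R.~Levy, P.~Loustaunau and J.~Shapiro, \emph{The prime spectrum of an infinite
product of copies of $\Z$}, Fund. Math. \textbf{138} (1991), 155--164.

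\bibitem{Liu}
B.~Liu, \emph{The Skolem property in rings of integer-valued rational
functions}, arXiv:2306.16385.

\bibitem{OS}
B.~Olberding and J.~Shapiro, \emph{Prime ideals in ultraproducts of
commutative rings}, J. Algebra \textbf{285} (2005), 768--794.

\bibitem{Serrano}
\'A.~Serrano Holgado, \emph{Prime spectrum of the ring of adeles of a number
field}, arXiv:2110.15736.

\end{thebibliography}

\end{document}
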